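# Global evolution and complete radiation of cylindrical waves around a spinning string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cylindrical vacuum spacetimes with non-zero angular momentum, which describe gravitational waves around a spinning cosmic string. Manojlović and Mena Marugán derived boundary conditions for them from formal expansions, and showed that the deficit angle at spatial infinity is at least that of the string. We prove that the nonlinear initial-boundary value problem has a unique smooth solution for all times, with no smallness assumption. This holds for both of their boundary conditions, and for two others in which the dislocation along the axis varies in time. The metric is smooth up to $r=0$, which is a regular timelike surface. For compactly supported waves, we also prove that the whole excess of deficit angle is radiated: the deficit at null infinity decreases from its value at spatial infinity to exactly that of the string.

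## 1. Introduction

Cylindrical waves are among the few radiative systems in general relativity whose strong-field dynamics can be controlled. When the axis is regular, the vacuum equations reduce to a rotationally symmetric wave map from flat three-dimensional spacetime to the hyperbolic plane. Christodoulou and Tahvildar-Zadeh proved global regularity and decay for such maps [1]. From this, Berger, Chruściel and Moncrief deduced global existence and strong cosmic censorship for cylindrical waves [2]. They also pointed out that none of their spacetimes can spin.

Angular momentum can be supplied by a spinning string [3]. The Killing orbits then have a twist, and the waves no longer propagate on a fixed background. Global existence with twist is known for spacetimes with $T^2$ symmetry [4], but there the area of the orbits is a time coordinate and space has no boundary. Linear waves on a fixed spinning string were studied by Morgan and Wunsch [5], who noted that the wave equation is of Tricomi type at the edge of the region with closed timelike curves.

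The reduced Einstein equations for waves around a spinning string were obtained by Mena Marugán [6]. Manojlović and Mena Marugán [7] found two sets of boundary conditions at $r=0$ that are compatible with these equations order by order in $r$. They derived the asymptotic metrics and showed that waves increase the deficit angle. Their analysis does not prove that given initial data evolve into a solution with that behaviour. It also leaves for later work the case of a time-dependent dislocation, and the radiation at null infinity. To our knowledge, these questions have remained open.

In this paper we prove global existence, including the case of a time-dependent dislocation, and we determine the total energy radiated. The existence proof uses a multiplier of the kind that Friedrichs applied to the Tricomi equation [8]. The decay proof follows the general strategy of [1], with a self-similar weight in the spirit of [9]. It works for strong fields because the gravitational corrections to the weighted estimate have a favourable sign.

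The paper is organized as follows. Section 2 rewrites the reduced system and states the results. Section 3 contains the energy estimates, and section 4 proves global existence. Sections 5 and 6 treat the metric near $r=0$ and at late times. We conclude in section 7. Two appendices deal with higher derivatives and local existence.

## 2. The reduced system

### 2.1 Metric and equations of motion

We use the conventions of [7], with $4G=1$. The string is described by constants $c\equiv c_\theta\neq0$ and $D>0$. Its spin density is $c/2$ and its deficit angle is $2\pi(1-\sqrt D)$. The metric is

$$
g=e^{2w+y}(-\bar N^2dt^2+dr^2)+e^yr^2(d\theta+N^\theta dt)^2+e^{-y}[dz-v\,d\theta+(N^z-vN^\theta)dt]^2. \tag{2.1}
$$

Here $e^{2w}=E/a$, $\bar N=F_\infty a$, $F_\infty=e^{w_\infty}/E_\infty$, and

$$
E=\exp\int_0^r\frac2r\Big[\frac{r^2y_r^2}4+\frac{e^{-2y}v_r^2}4+P_y^2+r^2e^{2y}P_v^2\Big]dr,
$$

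$$
a=\frac{c^2}{4r^2}+D-\frac{c^2}2\int_0^r\frac{E-1}{r^3}dr,\qquad
(N^\theta,N^z)=cF_\infty\int_r^\infty(1,v)\frac{E}{r^3}dr .
$$

The subscript $\infty$ denotes the limit $r\to\infty$. According to [6,7], the vacuum equations reduce to

$$
\begin{aligned}
&\dot v=2F_\infty a\,re^{2y}P_v,\qquad \dot y=2F_\infty aP_y/r,\qquad \dot P_v=F_\infty\partial_r\Big(\frac{ae^{-2y}v_r}{2r}\Big),\\
&\dot P_y=F_\infty\partial_r\Big(\frac{ary_r}2\Big)-\frac{F_\infty a}{2r}\big(4r^2e^{2y}P_v^2-e^{-2y}v_r^2\big),
\end{aligned}\tag{2.2}
$$

together with

$$
\partial_te^{2w}=2F_\infty E\,(P_vv_r+P_yy_r). \tag{2.3}
$$

For the metric to be defined one needs $E_\infty<\infty$ and $2D>c^2\Omega$, where $\Omega=\int_0^\infty(E-1)r^{-3}dr$. The energy per unit length is $H_R=1-e^{-w_\infty}$.

### 2.2 New variables

Put $s=r^2$, $T=2\int F_\infty dt$, $k=c^2/4$ and $\alpha=sa$. Define complex fields

$$
P=P_1+iP_2=\frac{P_y}{r^3}+i\,\frac{e^{-y}v_s}{s},\qquad Q=Q_1+iQ_2=y_s+i\,\frac{e^yP_v}{r}. \tag{2.4}
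$$

We write $u=(P,Q)$, $\langle P,Q\rangle=\mathrm{Re}(P\bar Q)$, and

$$
\varepsilon=s|P|^2+|Q|^2,\qquad j=\langle P,Q\rangle,\qquad \nabla_T=\partial_T+i\alpha P_2,\qquad\nabla_s=\partial_s+iQ_2 .
$$

Substitution turns (2.2) into

$$
s\nabla_TP=\nabla_s(\alpha Q),\qquad\nabla_TQ=\nabla_s(\alpha P). \tag{2.5}
$$

The coefficient $\alpha=\alpha[u]$ is determined at each time by

$$
E=\exp\int_0^ss\varepsilon\,ds,\qquad\alpha_{ss}=-kE\varepsilon,\qquad\alpha|_{s=0}=k,\qquad\alpha_s|_{s=0}=D. \tag{2.6}
$$

Conversely, a solution of (2.5) determines $y$ and $v$ through

$$
y_s=Q_1,\qquad y_T=\alpha P_1,\qquad v_s=se^yP_2,\qquad v_T=\alpha e^yQ_2. \tag{2.7}
$$

The integrability conditions of (2.7) are two of the four real equations (2.5). The other two are the equations for $\dot P_v$ and $\dot P_y$.

Equations (2.5) also allow us to define the twist potential by $d\chi=e^{-y}(Q_2\,ds+\alpha P_2\,dT)$. Then $\Phi=(y,\chi)$ maps into the hyperbolic plane with metric $dy^2+e^{2y}d\chi^2$. In the frame $(\partial_y,e^{-y}\partial_\chi)$ we have $\Phi_s=Q$ and $\Phi_T=\alpha P$, and $\nabla$ is the Levi-Civita connection.

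Equation (2.6) implies $\alpha-s\alpha_s=kE$. Hence $m=\alpha_s/E$ and $\beta=\alpha/E$ satisfy

$$
\beta=k+sm,\qquad m_s=-\beta\varepsilon,\qquad m=e^{-2w}-\frac{c^2}{4r^2}. \tag{2.8}
$$

We call $2\pi(1-\sqrt m)$ the *local deficit angle*. It equals the deficit of the string at $r=0$, and $2\pi H_R$ at infinity.

Let

$$
\nu=\alpha_s|_{s=\infty}=D-\tfrac12c^2\Omega=E_\infty m_\infty .
$$

The condition $2D>c^2\Omega$ is simply $\nu>0$. Since $\alpha$ is concave, it implies $0<\alpha_s\le D$, and then (2.8) gives

$$
m_\infty\le m\le D,\quad 1\le E\le\frac D{m_\infty},\quad k+m_\infty s\le\beta\le\alpha\le k+Ds,\quad\int_0^\infty\beta\varepsilon\,ds=D-m_\infty. \tag{2.9}
$$

### 2.3 Boundary conditions and results

At $s=0$ we impose one of the conditions

$$
\text{(a) }Q_1=Q_2=0,\quad\text{(b) }P_1=Q_2=0,\quad\text{(c) }Q_1=P_2=0,\quad\text{(d) }P_1=P_2=0. \tag{2.10}
$$

Each makes $j$ vanish there. Section 5 shows that (a) and (b) are the cases $\kappa=1$ and $\kappa=-1$ of [7], while (c) and (d) let the dislocation vary.

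We call initial data $u_{\rm in}$ *admissible* if:

- they are smooth in $s\in[0,\infty)$, with $E_\infty<\infty$ and $\nu>0$;
- they and all their time derivatives, computed from (2.5), are smooth at $s=0$ and obey the chosen boundary condition.

The second requirement is necessary for a smooth solution. It holds automatically if $u_{\rm in}$ vanishes near $s=0$. The deficit angle at infinity may be arbitrarily close to $2\pi$.

**Theorem 1.** *For each condition (2.10) and all admissible data, (2.5) has a unique smooth solution on $\mathbb R\times[0,\infty)$ with $E_\infty<\infty$ and $\nu>0$ at every time. Equation (2.3) holds, and $m_\infty$ is conserved. In the coordinate $s$, the metric is smooth and Lorentzian up to and including $s=0$.*

For the second result, let $\tau=e^{-w_\infty}t+\text{const}$, so that light has unit radial speed at infinity.

**Theorem 2.** *Suppose in addition that $u_{\rm in}$ has compact support.*

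*(i) For every $\xi_0<1$, we have $m\to D$ and $E\to1$ as $\tau\to\infty$, uniformly in $r\le\xi_0\tau$.*

*(ii) The local deficit angle has a limit $\delta_B(\tau_1)$ along the outgoing radial light ray that leaves $r=0$ at time $\tau_1$. This function is non-increasing, equals $2\pi H_R$ for early rays, and satisfies*

$$
\lim_{\tau_1\to\infty}\delta_B(\tau_1)=2\pi(1-\sqrt D).
$$

The quantity $\delta_B/2\pi$ is the analogue of the Bondi energy of spinless cylindrical waves [10].

## 3. Energy estimates

We write $\|\cdot\|$ for the norm of $L^2(ds)$, and $\lesssim$ for inequality up to a constant. For $U=(X,Y)$, put $e=s|X|^2+|Y|^2$ and $|U|_*^2=\int e\,ds$. Consider the linear system

$$
s\nabla_TX-\nabla_s(\alpha Y)=F_1,\qquad\nabla_TY-\nabla_s(\alpha X)=F_2, \tag{3.1}
$$

where $\nabla=d+i\omega$ for any real one-form $\omega$, possibly zero. Direct differentiation gives

$$
\tfrac12\partial_Te=\partial_s(\alpha\langle X,Y\rangle)+\alpha_s\langle X,Y\rangle+\langle F_1,X\rangle+\langle F_2,Y\rangle, \tag{3.2}
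$$

$$
\partial_T(s\langle X,Y\rangle)=\tfrac12\partial_s(\alpha e)+\tfrac12\alpha_se-\tfrac12\alpha|X|^2+\langle F_1,Y\rangle+s\langle F_2,X\rangle. \tag{3.3}
$$

For a solution of (2.5), equations (3.2) and (2.8) show that $\Delta=m_T+2\alpha\beta j$ obeys $\Delta_s=-s\varepsilon\Delta$. Since $\Delta=0$ at $s=0$,

$$
m_T=-2\alpha\beta j. \tag{3.4}
$$

This is equation (2.3). For compactly supported solutions it shows that $m_\infty$ is conserved, so (2.9) holds uniformly in time.

Differentiating $(\ln\alpha)_s=m/(k+sm)$ in time, we find that $\mu=\alpha_T/\alpha$ satisfies

$$
\mu_s=-2kEj,\qquad\mu|_{s=0}=0. \tag{3.5}
$$

The energy controls $\sqrt sP$, but not $P$. The next lemma recovers the missing weight.

**Lemma 1.** *Let $\alpha$ be smooth, with $\alpha|_{s=0}=k$ and $0\le\alpha_s\le D$. Let $U$ be a smooth solution of (3.1) with bounded support in $s$. For $\lambda\ge1$, set $f=\lambda\max(1-\lambda^2s,0)$ and*

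$$
\mathcal E=\int\big(\tfrac12e+fs\langle X,Y\rangle\big)ds .
$$

*Then $\frac14|U|_*^2\le\mathcal E\le\frac34|U|_*^2$, and*

$$
\mathcal E'+\frac{k\lambda}4\|U\|^2+\frac{k\lambda}2|Y|^2_{s=0}\le-k\langle X,Y\rangle_{s=0}+C\lambda^3\mathcal E+\frac C\lambda\|F\|^2, \tag{3.6}
$$

*where $C$ depends only on $k$ and $D$.*

*Proof.* The first claim follows from $f\sqrt s\le\frac12$. By (3.2) and (3.3), $\mathcal E'$ equals the boundary term $-k\langle X,Y\rangle-\frac12k\lambda|Y|^2$ plus the integral of

$$
\alpha_s\langle X,Y\rangle+\tfrac12(f\alpha_s-\alpha f_s)e-\tfrac12\alpha f|X|^2+\langle F_1,X+fY\rangle+\langle F_2,Y+fsX\rangle .
$$

Since $f\ge\lambda-\lambda^3s$, the third term is at most $-\frac12k\lambda|X|^2+C\lambda^3e$. The second is at most $C\lambda^3e$. The others sum to at most $\frac14k\lambda|X|^2+C\lambda^3e+C\lambda^{-1}|F|^2$. Finally, $\lambda\|Y\|^2\lesssim\lambda^3\mathcal E$. ∎

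If $U$ obeys (2.10), the term $\langle X,Y\rangle_{s=0}$ vanishes. With $\gamma=C\lambda^3$, integration then gives

$$
\sup_Te^{-\gamma T}|U|_*^2+\lambda\int e^{-\gamma T}\|U\|^2dT\ \lesssim\ |U|_*^2\big|_{T=0}+\frac1\lambda\int e^{-\gamma T}\|F\|^2dT. \tag{3.7}
$$

This also holds, without any support assumption, on shrinking intervals $0\le s\le L(T)$ with $L\ge1$ and $L'=-(k+DL)/\sqrt L$. Indeed, $f$ vanishes at the outer end, and the additional boundary term $\frac12L'e+\alpha\langle X,Y\rangle$ is non-positive.

## 4. Global existence

### 4.1 Data with compact support

Appendix B constructs a smooth local solution, and proves uniqueness. Its support grows no faster than the solution of $L'=(k+DL)/\sqrt L$. Suppose that the maximal time of existence $T_*$ is finite. The support then stays in a fixed interval $[0,L]$. Constants in this subsection may depend on $L$, $T_*$ and the data.

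By (2.9), $|u|_*$ is bounded. Applying (3.7) to (2.5), with $\lambda=1$ and $F=0$, gives

$$
\int_0^{T_*}\|P\|^2dT<\infty. \tag{4.1}
$$

Now take $(X,Y)=(\nabla_TP,\nabla_TQ)$ and $\Gamma=|(X,Y)|_*$. Since $\nabla_s(\alpha P)=Y$ and $\nabla_s(\alpha Q)=sX$, integration of $\partial_s|\alpha P|^2$ and $\partial_s|\alpha Q|^2$ yields

$$
\|P\|_\infty^2\lesssim\|P\|\,\Gamma,\qquad\|Q\|_\infty^2\lesssim\Gamma. \tag{4.2}
$$

Splitting the integral at $s=\eta$, we also have

$$
\|P\|^2\le\eta\|P\|_\infty^2+\eta^{-1}\|\sqrt sP\|^2\qquad(\eta>0). \tag{4.3}
$$

Optimizing gives $\|P\|^2\lesssim\|P\|_\infty$, and hence $\|P\|_\infty\lesssim\Gamma^{2/3}$.

Put $\varpi=P_1Q_2-P_2Q_1$. Equation (2.5) implies $[\nabla_T,\nabla_s]=i\alpha\varpi$. Therefore $(X,Y)$ solves (3.1) with

$$
F_1=\mu sX+(\alpha\mu_s+i\alpha^2\varpi)Q,\qquad F_2=\mu Y+(\alpha\mu_s+i\alpha^2\varpi)P .
$$

By (3.5), $|\mu_s|\lesssim|P||Q|$ and $\|\mu\|_\infty\lesssim\|P\|$. Using (4.2), we obtain

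$$
\|F\|^2\lesssim\|P\|^2\Gamma^2+\|Q\|_\infty^4\|P\|^2+\|P\|_\infty^4\|Q\|^2\lesssim\|P\|^2\Gamma^2. \tag{4.4}
$$

It remains to treat the boundary term in (3.6). It vanishes in case (a), where $Y=0$, and in case (d), where $X=0$. It also vanishes in case (c), where $X$ is real and $Y$ is imaginary.

In case (b), at $s=0$ we have $X=-kP_2^2+i\partial_TP_2$ and $Y=\partial_TQ_1+ikP_2Q_1$. Thus

$$
-k\langle X,Y\rangle=-\frac{k^2}2\partial_T(P_2^2Q_1)+\frac{3k^2}2P_2^2\,\mathrm{Re}\,Y .
$$

By (4.2), the last term is at most $\frac12k|Y|^2+C\|P\|^2\Gamma^2$. Moreover, $|P_2^2Q_1|\lesssim\Gamma^{11/6}$.

In all four cases, therefore, the quantity

$$
\tilde{\mathcal E}=\mathcal E+\tfrac12k^2(P_2^2Q_1)_{s=0}+C_1
$$

is comparable to $1+\Gamma^2$ when the constant $C_1$ is large. Equations (3.6) and (4.4), with $\lambda=1$, give

$$
\tilde{\mathcal E}'\lesssim(1+\|P\|^2)\,\tilde{\mathcal E}.
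$$

By (4.1) and Gronwall's inequality, $\Gamma$ is bounded. Then (4.2) and (2.5) bound $\|u\|_\infty$, $|u_T|_*$ and $\|u\|_{H^1}$.

Appendix A shows that all time derivatives of $u$ are then bounded in $H^1$. Solving (2.5) for the $s$-derivatives, and using (2.6), we bound all derivatives. So $u$ extends smoothly to $T_*$, where it provides admissible data with the same $m_\infty$. Appendix B continues the solution further, which is a contradiction. Negative times follow from the symmetry $(T,P)\to(-T,-P)$.

### 4.2 General data

Multiply $u_{\rm in}$ by cutoffs $0\le\zeta_l\le1$ that equal one on $[0,l]$. By (2.6), this does not decrease $\nu$ or increase $E_\infty$. The truncated data are thus admissible, and their value of $m_\infty$ is at least the original one.

The uniqueness statement of appendix B holds on shrinking intervals. The ends of these intervals move with bounded speed in $r$. Hence the truncated solutions agree on any given compact set once $l$ is large, and they define a global solution.

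This solution satisfies $m\ge m_\infty|_{T=0}$ everywhere. So $\nu>0$ and $E_\infty<\infty$ at all times. Evolving backwards from any time gives the opposite inequality for $m_\infty$, which is therefore conserved.

## 5. Metric near the axis

A short integration using $(\alpha/s)_s=-kE/s^2$ gives $N^\theta dt=(\alpha/s-\nu)\,dT/c$. We absorb the term with $\nu$ by a time-dependent shift of $\theta$. Using $\beta=k+sm$, the metric (2.1) becomes

$$
g=e^y\Big[\frac{ds^2}{4\beta}+s\,d\theta^2+\frac{2\alpha}c\,d\theta\,dT+\frac{\alpha^2m}{c^2\beta}\,dT^2\Big]+e^{-y}(dz-v\,d\theta+\psi\,dT)^2. \tag{5.1}
$$

Here $\psi_s=-\alpha e^yP_2/c$, and the value of $\psi$ at $s=0$ can be absorbed in $z$.

All coefficients are smooth at $s=0$. The $(T,\theta)$ block in square brackets has determinant $-\alpha^2/(4\beta)<0$. This completes the proof of Theorem 1. ∎

In particular, the curvature is locally bounded at $r=0$. This surface is timelike, and the Killing direction $\partial_\theta+v\partial_z$, of squared norm $se^y$, is null on it.

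At $s=0$, the first equation (2.5) gives $(\alpha Q_1)_s=kQ_2^2$ and $(\alpha Q_2)_s=-kQ_1Q_2$. Combining this with (2.4), (2.7) and Taylor's theorem in $s$, we obtain the following behaviour at all times. The superscript $c$ marks a constant.

| Case | $v$ | $P_v$ | $y$ | $P_y$ |
|---|---|---|---|---|
| (a) | $v_0^c+O(r^4)$ | $O(r^5)$ | $y_0(T)+O(r^6)$ | $O(r^3)$ |
| (b) | $v_0^c+O(r^4)$ | $O(r^5)$ | $y_0^c+O(r^2)$ | $O(r^5)$ |
| (c) | $v_0(T)+O(r^6)$ | $O(r)$ | $y_0(T)+O(r^4)$ | $O(r^3)$ |
| (d) | $v_0(T)+O(r^6)$ | $O(r)$ | $y_0^c+O(r^2)$ | $O(r^5)$ |

The first two rows are the conditions of [7]. The formal series found there are therefore asymptotic expansions of actual global solutions.

In cases (c) and (d), the dislocation $v_0$ can indeed vary. Take $P=0$, and let $Q$ solve $\nabla_s(\alpha Q)=0$ near $s=0$, with $Q(0)=iq_0\ne0$ and $q_0$ real. Together with (2.6), this is a regular system of ordinary differential equations. Cut $Q$ off close enough to $s=0$ that $\nu>0$. All time derivatives of these data vanish near $s=0$, so the data are admissible. By (2.7), $\partial_Tv_0=ke^{y_0}q_0\neq0$ initially.

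## 6. Metric at late times

We now assume compact support. Since $d\tau=\frac12\nu\,dT$ and $m_\infty\le\nu\le D$, the time $\tau$ covers the real line. In this time, (2.5) and (3.2)–(3.4) hold with $\alpha$ replaced by

$$
\hat\alpha=\frac{2\alpha}\nu=2sV,\qquad V=1+\frac k\nu\int_s^\infty\frac E{s^2}\,ds .
$$

The function $V$ is the radial speed of light, $dr/d\tau$. By (2.9),

$$
1\le V\le1+Cr^{-2},\qquad|V_r|\le Cr^{-3}. \tag{6.1}
$$

Put $W_\pm=Q\pm rP$. Along outgoing rays, (2.8) and (3.4) give

$$
\frac{dm}{d\tau}=-\frac{\hat\alpha\beta}r|W_+|^2\le0. \tag{6.2}
$$

If a ray starts beyond the support of the data, then $m=m_\infty$ along it, and so $u=0$ outside it. By (6.1), we can choose the origin of $\tau$ so that the initial time is $\tau_0\geq2$ and the support lies in $r\le\tau-1$ for $\tau\ge\tau_0$.

We write $\xi=r/\tau$ and $A=k+Ds$. The functions $A$, $\beta$ and $\hat\alpha$ are comparable, and $\int A\varepsilon\,ds$ is bounded in time.

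### 6.1 A weighted estimate

Multiply (3.3) by

$$
f=\frac{A\,h(\xi)}\tau,\qquad h=e^{2\arcsin\xi},\qquad\sigma\equiv\frac{\xi h'}h=\frac{2\xi}{\sqrt{1-\xi^2}} .
$$

Integration by parts gives

$$
-\frac d{d\tau}\int fsj\,ds=\frac{k^2}{\nu\tau}|Q|^2_{s=0}+\int\Big[\tfrac12(\hat\alpha f_s-\hat\alpha_sf)\varepsilon+\tfrac12\hat\alpha f|P|^2-f_\tau sj\Big]ds. \tag{6.3}
$$

The gravitational field enters through two inequalities, both in the right direction:

$$
\alpha D-\alpha_sA=kE(D-m)\ge0,\qquad\hat\alpha\ge2s .
$$

They show that the integrand in (6.3) is at least $Ah\,q/\tau$, where

$$
\begin{aligned}
q&=\tfrac12\sigma\varepsilon+s|P|^2+(1+\sigma)\xi rj\\
&=\tfrac14(1+\sigma)\big[(1+\xi)|W_+|^2+(1-\xi)|W_-|^2\big]-\tfrac12\langle W_+,W_-\rangle .
\end{aligned}
$$

Define $\rho=\big(\frac{1+\xi}{1-\xi}\big)^{1/4}$ and $Z=\frac12(\rho^2|W_+|^2+\rho^{-2}|W_-|^2)$. Since $\sqrt{1-\xi^2}\ge1-\xi$,

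$$
q=\tfrac12\big(\sqrt{1-\xi^2}+2\xi\big)Z-\tfrac12\langle W_+,W_-\rangle\ \ge\ \tfrac12\xi Z+\tfrac14|\rho W_+-\rho^{-1}W_-|^2 .
$$

On the other hand, $|\int fsj\,ds|\le\frac12e^\pi\int A\varepsilon\,ds$ is bounded. Integrating (6.3) in time, we conclude that

$$
\int_{\tau_0}^\infty B\,\frac{d\tau}\tau<\infty,\qquad B\equiv|Q|^2_{s=0}+\int A\big(\xi Z+|\rho W_+-\rho^{-1}W_-|^2\big)ds. \tag{6.4}
$$

On $\xi\le\xi_1<1$ we have $\rho=1+O(\xi)$, and $Z$ is comparable to $\varepsilon$. For all $\xi<1$ we have $Z\ge\frac12|W_+|^2$ and $Z\ge|W_+||W_-|$. Therefore

$$
\int_{\xi\le\xi_1}A\,(s|P|^2+\xi\varepsilon)\,ds\lesssim B,\qquad\int_{\xi\ge1/2}A\,\big(|W_+|^2+|W_+||W_-|\big)ds\lesssim B, \tag{6.5}
$$

where the first constant depends on $\xi_1$.

### 6.2 Inside the light cone

Fix $0<\xi_0<\xi_1<1$. Let $0\le\zeta(\xi)\le1$ be smooth, equal to one for $\xi\le\xi_0$ and to zero for $\xi\ge\xi_1$. Put

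$$
I(\tau)=\int\zeta\beta\varepsilon\,ds .
$$

By (2.8) and (3.4), $\partial_\tau(\beta\varepsilon)=2\partial_s(\hat\alpha\beta j)$. Hence

$$
I'=-\frac1\tau\int\zeta'\beta\,(\xi\varepsilon+2Vrj)\,ds,\qquad|I'|\lesssim B/\tau .
$$

By (6.4), $I$ has a limit $I_\infty\ge0$. We now show that it is zero.

Let $\Phi_\infty$ be the constant value of $\Phi$ outside the support. Let $\ell$ be the hyperbolic distance from $\Phi$ to $\Phi_\infty$. By the Cauchy–Schwarz inequality,

$$
\ell\le\int_0^{\tau^2}|Q|\,ds\le\Big(\int A\varepsilon\,ds\Big)^{1/2}\Big(\int_0^{\tau^2}\frac{ds}A\Big)^{1/2}\lesssim\sqrt{\ln\tau}.
$$

The function $\varphi=\ell^2/2$ is smooth on the hyperbolic plane, and its gradient $\varphi'$ has norm $\ell$. Its Hessian $\varphi''$ has eigenvalues $1$ and $\ell\coth\ell\le1+\ell$. Equation (2.5) gives

$$
\partial_\tau(s\langle\varphi',P\rangle)-\partial_s(\hat\alpha\langle\varphi',Q\rangle)=\hat\alpha\,[s\varphi''(P,P)-\varphi''(Q,Q)] .
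$$

Multiply by $\zeta$ and integrate in $s$. With $\Pi=\int\zeta s\langle\varphi',P\rangle\,ds$, we get

$$
\int\zeta\hat\alpha|Q|^2ds\le-\Pi'-\hat\alpha\langle\varphi',Q\rangle_{s=0}+\int\Big[\zeta_\tau s\langle\varphi',P\rangle-\zeta_s\hat\alpha\langle\varphi',Q\rangle+\zeta\hat\alpha(1+\ell)s|P|^2\Big]ds .
$$

Here $\zeta_\tau=O(1/\tau)$ and $\zeta_s\hat\alpha=O(1)$. From (6.5) and the Cauchy–Schwarz inequality,

$$
\int_{\xi\le\xi_1}s|P|\,ds\lesssim\tau\sqrt B,\qquad\int_{\xi_0\le\xi\le\xi_1}|Q|\,ds\lesssim\sqrt B .
$$

Also $|Q|_{s=0}\le\sqrt B$ by definition. It follows that

$$
|\Pi|\lesssim\tau\sqrt{B\ln\tau},\qquad I\le-C\Pi'+C'\sqrt{\ln\tau}\,(\sqrt B+B). \tag{6.6}
$$

Take a smooth function $\vartheta\ge0$ of unit integral, supported in $[1,2]$. Integrate the second inequality in (6.6) against $2^{-n}\vartheta(2^{-n}\tau)$, and move the derivative off $\Pi$. With $B_n=\int_{2^n}^{2^{n+1}}B\,d\tau/\tau$, we find

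$$
I_\infty\le o(1)+C\sqrt n\,\big(\sqrt{B_n}+B_n\big)\qquad(n\to\infty).
$$

The series $\sum B_n$ converges by (6.4), so $nB_n\to0$ along a subsequence. Hence $I_\infty=0$.

For $r\le\xi_0\tau$ we have $0\le D-m\le I$ and $0\le\ln E\le I/m_\infty$. This proves Theorem 2(i).

### 6.3 Null infinity

Outgoing rays solve the regular equation $d\tau/dr=2r^2/\hat\alpha\le1$. Each therefore starts at $r=0$ at some time $\tau_1$, and reaches infinity. By (6.2), $m$ has a limit $m_B(\tau_1)$ along it.

Later rays lie inside earlier ones and $m_s\le0$, so $m_B$ is non-decreasing. Early rays end outside the support, where $m=m_\infty$. It remains to show that $m_B\to D$.

The outgoing density $e_-=r^3|W_-|^2$ satisfies, by (2.5),

$$
\partial_\tau e_-+\partial_r(Ve_-)=-V_re_--Vr^2\langle W_+,W_-\rangle. \tag{6.7}
$$

Take $\xi_0=\frac12$ in the definition of $\zeta$. Let $R(\tau)$ be the radius of the ray that starts at $\tau_1\ge\tau_0$, and put

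$$
M(\tau)=\int_0^{R(\tau)}(1-\zeta)\,e_-\,dr .
$$

Since $R'=V$, no flux crosses the upper limit. The term with derivatives of $\zeta$ and the last term of (6.7) contribute $O(B/\tau)$ to $M'$, by (6.5). The term with $V_r$ contributes $O(\tau^{-3})$, by (6.1). As $M(\tau_1)=0$,

$$
M(\tau)\lesssim\eta(\tau_1)\equiv\int_{\tau_1}^\infty\Big(\frac B\tau+\frac1{\tau^3}\Big)d\tau,
$$

with a constant independent of $\tau_1$.

Using $\varepsilon=\frac12(|W_+|^2+|W_-|^2)$ and (6.5), we have on the ray

$$
D-m=\int_{r\le R}\beta\varepsilon\,ds\le I+C(M+B).
$$

Let $\tau\to\infty$ along a sequence on which $B\to0$; one exists by (6.4). We obtain $0\le D-m_B(\tau_1)\lesssim\eta(\tau_1)$, which tends to zero as $\tau_1\to\infty$. Since $\delta_B=2\pi(1-\sqrt{m_B})$, Theorem 2 is proved. ∎

## 7. Discussion and conclusions

The inequality $2D>c^2\Omega$ was introduced in [6,7] so that the metric could be defined. We have shown that, for smooth compatible data of finite energy, it also suffices for global existence. No singularity forms, either in the exterior or at $r=0$.

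The bound $H_R\ge1-\sqrt D$ of those works now becomes an exact balance. For compactly supported waves, the total energy per unit length radiated through null infinity is

$$
H_R-(1-\sqrt D)=\sqrt D-e^{-w_\infty}.
$$

In any smaller cone, the functions $\alpha$, $\beta$ and $m$ that determine the three-dimensional metric in (5.1) are asymptotic to those of the stationary string. Thus the string cannot retain any part of the waves, however strong they are.

The results have two limits. Theorem 2 assumes compact support and gives no rate of decay. Also, as in [7], we work in the region without closed timelike curves and impose reflecting conditions at its edge. We have not derived these conditions from a model of the interior.

## Appendix A

Here we bound higher derivatives. All fields are supported in $s\le L$, and $u^{(n)}=\partial_T^nu$. Write (2.5) as $\mathcal L_\alpha u=\alpha\,\mathcal N(u,u)$, where

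$$
\mathcal L_\alpha u=\big(sP_T-(\alpha Q)_s,\ Q_T-(\alpha P)_s\big),\qquad\mathcal N(u,u)=i\,(Q_2Q-sP_2P,\ Q_2P-P_2Q),
$$

and $\mathcal N$ is symmetric and bilinear. Every monomial of $\mathcal N$ contains a factor $Q$ or $sP$. Hence

$$
\|\mathcal N(u,u')\|\lesssim\|u\|_{H^1}\|u'\|,\qquad\|\mathcal N(u,u')\|\lesssim\|u\|_{H^1}|u'|_*+\|u'\|_{H^1}|u|_*. \tag{A.1}
$$

The map $u\mapsto\varepsilon$ is bounded and quadratic from the norm $|\cdot|_*$ to $L^1$. By (2.6), $u\mapsto\alpha[u]\in C^1[0,L]$ is therefore smooth, with all derivatives bounded on bounded sets. In particular,

$$
\|\alpha^{(n)}\|_{C^1}\le C(1+|u^{(n)}|_*),\qquad\|\alpha[u]-\alpha[u']\|_{C^1}\le C|u-u'|_*. \tag{A.2}
$$

The first constant depends on $|u^{(i)}|_*$ for $i<n$, and the second on $|u|_*$ and $|u'|_*$.

On an interval $[0,T_1]$, define

$$
\|u\|_{(n)}=\sup_T\Big(\sum_{i\le n}|u^{(i)}|_*+\sum_{i<n}\|u^{(i)}\|_{H^1}\Big).
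$$

To cover both a solution and the iteration of appendix B, consider smooth $u$ and $\tilde u$ with

$$
\mathcal L_{\tilde\alpha}u=\tilde\alpha\,\mathcal N(\tilde u,\tilde u),\qquad\tilde\alpha=\alpha[\tilde u],\qquad\nu[\tilde u]\ge0, \tag{A.3}
$$

where $u$ obeys (2.10). Then $u^{(n)}$ obeys (2.10) too, and $\mathcal L_{\tilde\alpha}u^{(n)}=R_n$, with

$$
R_n=\partial_T^n[\tilde\alpha\,\mathcal N(\tilde u,\tilde u)]+\sum_{i=1}^n\binom ni\partial_s\big[\tilde\alpha^{(i)}(Q^{(n-i)},P^{(n-i)})\big].
$$

Let $n\ge2$, and suppose that $\|u\|_{(n-1)}$ and $\|\tilde u\|_{(n-1)}$ are at most $K$. Put $x=\|u^{(n)}\|$ and $b=\|u^{(n-1)}\|_{H^1}$, and define $\tilde x$ and $\tilde b$ in the same way. Use the first bound (A.1) when all derivatives fall on one factor $\tilde u$, and the second otherwise. With (A.2), this gives

$$
\|R_n\|\le C(1+\tilde x+\tilde b+b),\qquad\|R_{n-1}\|\le C(1+\|\tilde u^{(n-1)}\|). \tag{A.4}
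$$

Solving $\mathcal L_{\tilde\alpha}u^{(n-1)}=R_{n-1}$ for the $s$-derivative gives

$$
b\le C\big(1+|u^{(n)}|_*+\|u^{(n-1)}\|+\|\tilde u^{(n-1)}\|\big).
$$

By (4.3) with $\eta$ small, the last two terms are at most $C+\frac13(b+\tilde b)$. Thus

$$
b\le C(1+|u^{(n)}|_*)+\tfrac12\tilde b. \tag{A.5}
$$

Let $[\,\cdot\,]$ be the norm of $L^2(e^{-\gamma T}dT)$, and note that $|u^{(n)}|_*\lesssim x$. Equations (3.7), (A.4) and (A.5) imply

$$
[x]\le C+C\lambda^{-1}([\tilde x]+[\tilde b]+[b]),\qquad[b]\le C(1+[x])+\tfrac12[\tilde b].
$$

For a large fixed $\lambda$, these combine to

$$
[x]+[b]\le C+\tfrac34([\tilde x]+[\tilde b]).
$$

This bounds $[x]+[b]$ when $\tilde u=u$. It also bounds it uniformly along any sequence of iterates of (A.3) that share their Taylor series at $T=0$. Then (3.7) bounds $\sup_T|u^{(n)}|_*$, and (A.5) bounds $\sup_Tb$ in the same two situations.

By induction, a bound on $\|\cdot\|_{(1)}$ implies bounds on all the norms $\|\cdot\|_{(n)}$. For a solution on $[0,T_*)$, the constants are uniform in $T_1<T_*$.

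## Appendix B

Here we prove local existence for compactly supported admissible data, and uniqueness. A function is called *flat* if all its time derivatives, including the zeroth, vanish at $T=0$.

**Linear problem.** Let $\alpha$ be as in Lemma 1, and let $F$ be smooth, flat and compactly supported in $s$. We claim that $\mathcal L_\alpha U=F$ has a smooth flat solution obeying (2.10).

Replace the coefficient $s$ of $X_T$ by $s+\delta$, with $0<\delta<\frac12$. The system becomes strictly hyperbolic, with Riemann invariants $Y\pm\sqrt{s+\delta}\,X$. Condition (2.10) determines the invariants entering the domain from those leaving it. The method of characteristics gives a smooth flat solution (see also [11]), whose speed of propagation is at most $(k+Ds)/\sqrt s$.

The proof of Lemma 1, with $\lambda=1$ and $s+\delta$ in place of $s$, gives (3.6) without its boundary terms, uniformly in $\delta$. Apply it to $U^{(n)}$. The only new term of top order in the source is $\partial_sU^{(n-1)}$. The equation bounds it by the energy norm of $U^{(n)}$ and by lower-order terms.

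Gronwall's inequality and induction then bound every $U^{(n)}$ in $L^2(dT;H^1)$, uniformly in $\delta$. The equation bounds the higher $s$-derivatives. A subsequence converges as $\delta\to0$, which proves the claim.

**Iteration.** By admissibility and Borel's lemma, there is a smooth $u_0$ on $0\le T\le1$ that has the given data, obeys (2.10), is compactly supported, and solves (2.5) up to a flat error. Define $u_{l+1}$ by (A.3) with $\tilde u=u_l$, requiring $u_{l+1}-u_0$ to be flat. This is the linear problem just solved. All supports lie within a fixed solution of $L'=(k+DL)/\sqrt L$.

We show that, for suitable $K\ge1$ and $T_1\le1$, the iteration preserves the bounds

$$
\|\tilde u\|_{(1)}\le K,\qquad\int_0^{T_1}\|\tilde u_T\|^2dT\le1. \tag{B.1}
$$

Below, $C_0$ denotes constants independent of $K$ and $T_1$, while $C_K$ may depend on $K$.

By (B.1), $\|\tilde u(T)-u_{\rm in}\|\le\sqrt{T_1}$. So $\nu[\tilde u]>0$ for small $T_1$, and $\|\tilde u\|\le C_0$. Consequently $\|\tilde u\|_\infty^2\le2\|\tilde u\|\|\tilde u_s\|\le C_0K$. Take $\lambda=T_1^{-1/3}$, so that $\gamma T_1$ is bounded, and set

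$$
S=\sup_T|u_T|_*^2+\lambda\int_0^{T_1}\|u_T\|^2dT .
$$

Then $\|u\|\le C_0+\sqrt S$, and (A.3) gives $\|u\|_{H^1}^2\le C_0(S+K)$. Also, by (A.1) and (A.2),

$$
\|R_1\|\le C_K(1+\|\tilde u_T\|+\|u\|_{H^1}).
$$

Applying (3.7) to $u_T$, we obtain $S\le C_0+C_K\lambda^{-1}(1+S)$. For small $T_1$ this yields $S\le C_0$, and so

$$
\|u\|_{(1)}\le C_0\sqrt K,\qquad\int_0^{T_1}\|u_T\|^2dT\le C_0/\lambda .
$$

Choosing first $K$ large and then $T_1$ small, we get (B.1) for $u_0$ and for all the iterates. Appendix A now bounds every norm $\|u_l\|_{(n)}$ uniformly in $l$.

**Convergence and uniqueness.** By (A.1) and (A.2),

$$
\|\mathcal L_{\alpha[u_l]}(u_{l+1}-u_l)\|\le C_K\|u_l-u_{l-1}\| .
$$

For large $\lambda$, (3.7) shows that successive differences decrease geometrically in $L^2(e^{-\gamma T}dT\,ds)$. The limit solves (2.5) and (2.10), and all its time derivatives lie in $H^1$. Equations (2.5) and (2.6) then give smoothness in $s$.

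The same estimate, applied to the difference of two smooth solutions, proves uniqueness. It remains valid on the shrinking intervals of section 3, because $\alpha[u](s)$ depends only on the values of $u$ in $[0,s]$.
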